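# Which groups decompose a Heegaard quantum lens space as a crossed product?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajac, Matthes and Szymański showed that the quantum lens space algebra $C(L^n_{pq\theta})$ is not a crossed product of the mirror quantum sphere by $\mathbb Z$. We determine all discrete groups $G$ for which it is isomorphic to a twisted crossed product of some C\*-algebra by $G$. For irrational $\theta$ these are exactly the countable amenable perfect groups. For rational $\theta$ the only nontrivial possibility is $\mathbb Z/2$, which occurs exactly when $n\theta\in\frac12+\mathbb Z$. The algebra is an ordinary crossed product by some nontrivial discrete group if and only if $\theta$ is irrational.

## 1. Introduction

For $p,q,\theta\in[0,1)$, the Heegaard quantum sphere $C(S^3_{pq\theta})$ of [BHMS] is the universal C\*-algebra for the relations
$$a^*a=paa^*+1-p,\qquad b^*b=qbb^*+1-q,\qquad (1-aa^*)(1-bb^*)=0,$$
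$$ab=e^{2\pi i\theta}ba,\qquad ab^*=e^{-2\pi i\theta}b^*a.$$
The circle acts by rescaling $a$ and $b$, with fixed-point algebra the mirror quantum sphere $C(S^2_{pq-})$. The fixed-point algebra of the subgroup $\mathbb Z/n$ is
$$A=C(L^n_{pq\theta}),\qquad n\ge1.$$

**Previous results.** The main theorem of [HMS] says that $A$ is a principal circle extension of $C(S^2_{pq-})$, but that $A\not\cong C(S^2_{pq-})\rtimes\mathbb Z$. The proof compares the spectral subspaces of the canonical circle action with those of a dual action. Hajac, Rennie and Zieliński [HRZ] proved that the line bundle of the canonical $\mathbb Z/n$-action on the sphere is not stably free. Weighted circle actions are treated in [BF], and higher-dimensional spheres in [HNPSZ]. These arguments concern prescribed actions. I know of no earlier result on arbitrary crossed product decompositions of $A$.

More is known for simple algebras. Ma and Wu [MW] showed that if the Jiang–Su algebra $\mathcal Z$ is $C(X)\rtimes_r G$, then $G$ is amenable, torsion-free and rationally acyclic. Curda, Hua and Slutsky [CHS] recently showed that every $\mathcal Z$-stable algebra is a crossed product by every countable amenable torsion-free acyclic group. This does not apply to $A$, which has a type I ideal and so is not $\mathcal Z$-stable.

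**Theorem.** *Let $n\geq1$, $p,q,\theta\in[0,1)$ and $A=C(L^n_{pq\theta})$.*

1. *Let $G$ be a nontrivial discrete group. Then $A$ is isomorphic to a twisted crossed product $B\rtimes_{\alpha,\sigma}G$, full or reduced, for some C\*-algebra $B$ if and only if either*
   - *$\theta$ is irrational and $G$ is countable, amenable and perfect, or*
   - *$n\theta\in\frac12+\mathbb Z$ and $G\cong\mathbb Z/2$.*
2. *$A$ is isomorphic to an ordinary crossed product by some nontrivial discrete group if and only if $\theta$ is irrational. In that case every countable amenable torsion-free acyclic group occurs, and every group that occurs is torsion-free.*

No equivariance is assumed. In particular, $A\not\cong B\rtimes\mathbb Z$ for every $B$ and all parameters. On the other hand, for irrational $\theta$ it is a twisted crossed product by every finite nonabelian simple group. Part 1 is a complete list of groups. In part 2 we do not decide which torsion-free perfect groups other than the acyclic ones occur.

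**Conventions.** Put $\vartheta=n\theta$. The algebra $A$ does not depend on $p,q$, and we reuse these letters. We write $S$ for suspension and $\mathcal K$ for compact operators.

If a unital algebra equals $B\rtimes_{\alpha,\sigma}G$, then $B$ is unital. There are unitaries $u_g$ normalizing $B$, with $u_1=1$ and $u_gu_h\in Bu_{gh}$, such that the spaces $Bu_g$ have dense span. There is also a conditional expectation $\mathbb E$ onto $B$ killing $Bu_g$ for $g\ne1$. Conversely, such data place an algebra between a full and a reduced twisted crossed product, so for amenable $G$ they identify it with both.

## 2. Structure of $A$ and the first obstructions

**Lemma 2.1.** *There is an exact sequence*
$$0\to J=J_1\oplus J_2\to A\to Q\to0,$$
*where $J_i\cong C(\mathbb T)\otimes\mathcal K$ and $Q$ is the rotation algebra $A_\vartheta$. Write $K_0(Q)=\mathbb Z[1]\oplus\mathbb Z\beta$, where $\beta$ has value $\vartheta$ under every tracial state.*

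(a) *The index map $K_1(Q)\to K_0(J)$ is injective with finite cokernel.*

(b) *The exponential map satisfies $\partial[1]=0$ and $\partial\beta=[v_1]-[v_2]$, for unitaries $v_i\in1+J_i$ generating $K_1(J_i)$.*

(c) *$K_1(A)\cong\mathbb Z$ is generated by $[v_1]=[v_2]$, and $\tau(K_0(A))=\mathbb Z$ for every tracial state $\tau$.*

(d) *$J=\{y:\tau(y^*y)=0\text{ for all tracial states }\tau\}$. Hence every automorphism of $A$ permutes $J_1$ and $J_2$.*

*Proof.* By [BHMS], the sphere algebra is equivariantly isomorphic to $C(S^3_{00\theta})$. The latter is the pullback over $A_\theta=C^*(U,V)$ of two crossed products of the Toeplitz algebra $\mathcal T$ by $\mathbb Z$. In the first, $a$ is the generating isometry and $b$ is the implementing unitary. In the second their roles are reversed.

The first algebra is also the crossed product of $C^*(ab^*)\cong\mathcal T$ by $b$, and in this picture the circle action is the dual action. So $A$ is the pullback of
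$$\mathcal T_1=C^*(ab^*,b^n)\quad\text{and}\quad \mathcal T_2=C^*(ba^*,a^n),$$
both of the form $\mathcal T\rtimes\mathbb Z$, over
$$Q=C^*(U^jV^k:(j,k)\in\Lambda)\cong A_\vartheta,\qquad\Lambda=\{(j,k)\in\mathbb Z^2:n\mid j+k\}.$$
The kernel $J_i$ of $\mathcal T_i\to Q$ is $\mathcal K\rtimes\mathbb Z\cong C(\mathbb T)\otimes\mathcal K$.

By the Pimsner–Voiculescu sequence, $K_0(\mathcal T_1)=\mathbb Z[1]$ and $K_1(\mathcal T_1)=\mathbb Z[b^n]$. Both inject into $K_*(Q)$. Hence $\partial\beta$ has a generator as its $J_1$-component, and the $J_1$-component of the index of $U^jV^k$ is $\pm j$. The same holds for $J_2$ with $\pm k$. This proves (a) and (b).

Bounded traces vanish on the stable ideal $J$, and $Q$ has a faithful trace. This gives (d), and (c) follows from the six-term sequence. ∎

The next lemma uses the de la Harpe–Skandalis determinant [HS]. Compare its use as an obstruction to symmetries in [EG].

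**Lemma 2.2.** *Let $\gamma\in\operatorname{Aut}A$, and let $u\in A$ be a unitary with $\gamma(u)=e^{2\pi it}u$ and $t\notin\mathbb Z$. Then $\gamma$ exchanges $J_1$ and $J_2$, and $\vartheta\in\frac12+\mathbb Z$.*

*Proof.* Choose a $\gamma$-invariant tracial state $\tau$. Its determinant $\Delta$ is a $\gamma$-invariant homomorphism from the unitary matrices over $A$ with trivial $K_1$-class to $\mathbb R/\tau(K_0(A))=\mathbb R/\mathbb Z$. It satisfies $\Delta(e^{2\pi ih})=\tau(h)$. If $v\in1+J$ is a unitary with $[v]=\partial y$ in $K_1(J)$, then
$$\Delta(v)=\pm\tau(y).\tag{1}$$
Indeed, write $y=[P]-l[1]$ and let $h$ be a self-adjoint lift of $P$. Stably, $v$ is $e^{\pm2\pi ih}$ times exponentials of matrices over $J$.

Let $[u]=k[v_1]$ and $w=uv_1^{-k}$. Then
$$0=\Delta(w^{-1}\gamma(w))=t+\Delta\big(v_1^k\gamma(v_1)^{-k}\big).\tag{2}$$
So $k\ne0$, and $\gamma$ acts trivially on $K_1(A)$. If $\gamma$ preserved $J_1$, then $[\gamma(v_1)]=[v_1]$ in $K_1(J)$, and (1) and (2) would give $t\in\mathbb Z$.

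Thus $\gamma$ exchanges the ideals, and it exchanges $[v_1]$ and $[v_2]$ in $K_1(J)$. It follows that $\partial(\gamma_*\beta+\beta)=0$, so $\gamma_*\beta+\beta\in\mathbb Z[1]$ and $2\vartheta\in\mathbb Z$. Finally (1) and (2) give $t\equiv\pm k\vartheta$, so $\vartheta\notin\mathbb Z$. ∎

**Proposition 2.3.** *Suppose $A=B\rtimes_{\alpha,\sigma}G$.*

(a) *$G$ is countable and amenable. If $\sigma=1$, it is torsion-free.*

(b) *Either $G$ is perfect, or $\vartheta\in\frac12+\mathbb Z$ and $G^{\rm ab}\cong\mathbb Z/2$. In the second case the nontrivial dual automorphism exchanges $J_1$ and $J_2$.*

(c) *$Q$ is a twisted crossed product of $\bar B=B/(B\cap J)$ by $G$.*

*Proof.* (a) Countability follows from separability. If $\tau$ is a tracial state, so is $\tau\circ\mathbb E$. Since $A$ is nuclear, $\tau\circ\mathbb E$ extends to an $A$-central state on the operators on its GNS space $\bigoplus_g\overline{Bu_g}$. The restriction of this state to $\ell^\infty(G)$ is an invariant mean. If $\sigma=1$, an element of order $k>1$ gives a projection of trace $1/k$, contrary to Lemma 2.1(c).

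(b) A character $\chi$ of $G$ gives an automorphism with $u_g\mapsto\chi(g)u_g$. Apply Lemma 2.2 to each nontrivial $\chi$. In particular, the character group embeds in the permutation group of $\{J_1,J_2\}$.

(c) For $y\in J$ we have $\tau(\mathbb E(y)^*\mathbb E(y))\le\tau(\mathbb E(y^*y))=0$. So $\mathbb E(J)\subset J$, and $\mathbb E$ descends to $Q$. ∎

## 3. The exceptional decomposition

**Proposition 3.1.** *If $\vartheta\in\frac12+\mathbb Z$, then $A$ is a twisted crossed product by $\mathbb Z/2$.*

*Proof.* Call $(j,k)$ the degree of $U^jV^k$. Two monomials $X,Y$ whose degrees form a basis of $\Lambda$ anticommute and generate $Q$. Define an involutive automorphism $\bar\gamma$ of $Q$ as follows.

- For odd $n$, take degrees $(\frac{n+1}2,\frac{n-1}2)$ and $(\frac{n-1}2,\frac{n+1}2)$, and send $X\mapsto-Y$, $Y\mapsto-X$.
- For even $n$, take degrees $(1,-1)$ and $(\frac n2,\frac n2)$, and send $X\mapsto-X^*$, $Y\mapsto-Y$.

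In both cases $\bar\gamma$ sends degree $(j,k)$ to degree $(k,j)$. Each $\mathcal T_i$ is universal for an isometry anticommuting with a unitary. So $\bar\gamma$ lifts to an isomorphism $\phi:\mathcal T_1\to\mathcal T_2$, and
$$\gamma(y_1,y_2)=(\phi^{-1}y_2,\phi y_1)$$
is an involutive automorphism of the pullback $A$.

Put
$$h=(X+X^*)+(Y+Y^*)+i(X-X^*)(Y-Y^*).$$
Then $\bar\gamma(h)=-h$. The three summands are self-adjoint and anticommute. The elements $c=(X+X^*)^2$ and $d=(Y+Y^*)^2$ are central with spectra in $[0,4]$, so
$$h^2=c+d+(4-c)(4-d)\ge4.$$
The symmetry $h|h|^{-1}$ is an exponential, so it lifts to a unitary $w\in\mathcal T_1$. Then $u=(w,-\phi(w))$ is a unitary in $A$ with $\gamma(u)=-u$. Hence $A=A^\gamma\oplus A^\gamma u$. ∎

## 4. Rational $\theta$

Let $\vartheta$ be rational with denominator $m$. Then $Q$ is the section algebra of a locally trivial $M_m$-bundle over $Y=\mathbb T^2$. Write $\rho_y$ for the irreducible representation at $y$, and identify nearby fibres by local trivializations.

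Suppose $Q=\bar B\rtimes_{\alpha,\sigma}G$ with $G$ countable and amenable. Let $C_y=\rho_y(\bar B)'\subset M_m$. The maps $\operatorname{Ad}\rho_y(u_g)$ define an action of $G$ on $C_y$, and $C_y^G=\mathbb C$.

**Lemma 4.1** (Mackey). *Suppose $C_y\cong M_d$, with the action implemented by a projective representation $\pi$ with cocycle $\omega$. Then every irreducible $\omega$-representation of $G$ has dimension $d$. If $d=1$, then $G$ is abelian.*

*Proof.* We can write $\rho_y(b)=\zeta(b)\otimes1$ with $\zeta$ irreducible, and $\rho_y(u_g)=w_g\otimes\pi(g)$. Replacing $\pi$ by any irreducible $\omega$-representation gives an irreducible representation of $Q$, which must have dimension $m$. If $d=1$, we may take $\omega=1$. ∎

**Lemma 4.2.** *Let a finite group $G$ act on a finite-dimensional C\*-algebra $C$ with $C^G=\mathbb C$. Then $C$ has finitely many invariant unital \*-subalgebras.*

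*Proof.* Otherwise some of them converge in a Grassmannian, $C_k\to C'$, with $C_k\ne C'$. Use the inner product of an invariant faithful trace, and write $C_k$ as the graph of an equivariant map $T_k:C'\to C'^\perp$. Since $C_k$ is an algebra,
$$T_k(xy)=xT_k(y)+T_k(x)y+O(\|T_k\|^2).$$
So a limit point of $T_k/\|T_k\|$ is a nonzero equivariant derivation of $C'$ into the bimodule $C'^\perp$. It is inner. By averaging, it is implemented by an invariant element of $C'^\perp$. That element is $0$, a contradiction. ∎

We also use Whyburn's theorem [W, Chapter X]. *Let $f$ be a finite-to-one continuous open map from a closed surface onto a metric space $Y'$. Then $Y'$ is a surface, possibly with boundary. Apart from finitely many points of $Y'$, the map $f$ is a local homeomorphism over interior points, and is locally the fold $(s,t)\mapsto(s,|t|)$ over boundary points.*

**Proposition 4.3.** *If $G$ is perfect, then $G$ is trivial.*

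*Proof.* Assume $G\neq1$.

*Step 1: reduction to finite $G$.* Suppose $G$ has no proper subgroup of finite index. Since $G$ permutes the minimal central projections of $C_y$ transitively, $C_y\cong M_d$. By Lemma 4.1, $C^*(G,\omega)$ is homogeneous. The tensor product of the regular $\omega$-representation with $\bar\pi$ is a multiple of the regular representation. So $C^*(G)$ embeds in $C^*(G,\omega)\otimes M_d$ and is of type I. By Thoma's theorem $G$ is virtually abelian, hence abelian, a contradiction.

So $G$ has a nontrivial finite quotient $G/G_0$, and $Q$ is a twisted crossed product of $\bar B\rtimes G_0$ by this quotient. We may therefore assume that $G$ is finite.

*Step 2: an open map.* Write $y\sim y'$ if $\rho_y$ and $\rho_{y'}$ have equivalent restrictions to $\bar B$. By Clifford theory, each restriction is a multiple of the sum over one $G$-orbit of irreducible representations. Both have dimension $m$, so they are either equivalent or disjoint. Applying Frobenius reciprocity to the representation induced from $\rho_y|_{\bar B}$ gives
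$$|G|\operatorname{Tr}\rho_y(\mathbb E(x))=\dim C_y\sum_{y'\sim y}\operatorname{Tr}\rho_{y'}(x),\qquad x\in Q.\tag{3}$$
Taking $x=1$ shows that the class of $y$ has $|G|/\dim C_y$ elements. Taking $x\ge0$ in the centre $C(Y)$ shows that the saturation of an open set is open. The quotient $Y'=Y/{\sim}$ is metrizable, being the image of the continuous map $y\mapsto\operatorname{Tr}\rho_y|_{\bar B}$.

So Whyburn's theorem applies. Let $Y_0$ and $Y_1$ be the preimages of the nonexceptional interior and boundary points of $Y'$. Then $Y_0$ covers a connected surface, so $\dim C_y$ has a constant value $c$ on $Y_0$. On $Y_1$ the classes are half as large, so $\dim C_y=2c$.

*Step 3: the field $(C_y)_{y\in Y_0}$ extends continuously to $Y$.* On $Y_0$ it has closed graph and constant dimension, so it is continuous in the Grassmannian. Its limit points at any $y\in Y$ are invariant unital \*-subalgebras of $C_y$, so there are finitely many. The limit points along a shrinking family of connected sets on which the field is continuous form a connected set, hence a single point.

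At $y\in Y_1$ we thus obtain limits $C'$ and $C''$ from the two sides of the fold. Choose $y_k'\sim y_k''$ tending to $y$ from the two sides. The spaces $\operatorname{Hom}_{\bar B}(\rho_{y_k'},\rho_{y_k''})$ have dimension $c$. After passing to a subsequence, they converge to a subspace $\mathcal V\subset C_y$ with $C''\mathcal VC'\subset \mathcal V$.

The representations $\rho_{y_k'}$ and $\rho_{y_k''}$ are inequivalent. So every $\bar B$-intertwiner $T$ satisfies
$$\sum_g\rho_{y_k''}(u_g)\,T\,\rho_{y_k'}(u_g)^*=0.$$
In the limit, $\operatorname{Tr}$ vanishes on $\mathcal V$. Hence $\mathcal V$ is orthogonal to both $C'$ and $C''$. As $\dim C_y=2c$, we get $C'=C_y\ominus \mathcal V=C''$.

So the field extends over $Y_1$. It extends over the finitely many remaining points because punctured discs are connected. Call the extended field $\mathcal C$. It is a locally trivial bundle of invariant unital \*-subalgebras, since nearby \*-subalgebras of $M_m$ are conjugate by unitaries near $1$.

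*Step 4: monodromy.* The minimal central projections of the fibres of $\mathcal C$ form a finite covering $\tilde Y\to Y$. The group $G$ acts on it by deck transformations, transitively on each fibre. The components of $\tilde Y$ give unitarily equivalent projections in $Q$ with sum $1$. Since $[1]$ is indivisible in $K_0(Q)$, the space $\tilde Y$ is connected.

The image of $G$ in the deck group is therefore a quotient of $\pi_1(Y)=\mathbb Z^2$, and so it is trivial. Thus $\mathcal C$ is a bundle of matrix algebras $M_d$.

Nearby homomorphisms $G\to PU(d)$ are conjugate, so all fibres are isomorphic as $G$-algebras. The group of equivariant automorphisms of a fibre embeds in $\operatorname{Hom}(G,\mathbb T)=1$. So these isomorphisms are unique, and they trivialize $\mathcal C$. This embeds $M_d$ unitally in $Q$, which forces $d=1$. By Lemma 4.1 at a point of $Y_0$, the group $G$ is abelian, a contradiction. ∎

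**Proposition 4.4.** *If $\theta$ is rational and $A=B\rtimes_{\alpha,\sigma}G$ with $G\ne1$, then $\vartheta\in\frac12+\mathbb Z$ and $G\cong\mathbb Z/2$.*

*Proof.* By Propositions 2.3 and 4.3, $m=2$ and $G$ has exactly one nontrivial character $\chi$. Its dual automorphism $\gamma$ exchanges $J_1$ and $J_2$. By Lemma 2.1(a), $\gamma$ acts nontrivially on $K_1(Q)$. The fibrewise determinant embeds $K_1(Q)$ in $H^1(Y)$, so $\rho_y\circ\gamma\not\cong\rho_y$ for some $y$.

Thus $\chi$ does not occur in $C_y\subset M_2$. The traceless part of $C_y$ has dimension $0$, $1$ or $3$, and has no one-dimensional subrepresentation. If it is zero, Lemma 4.1 gives $G=G^{\rm ab}\cong\mathbb Z/2$.

Otherwise $C_y=M_2$, and the image of $G$ in $PU(2)=SO(3)$ is irreducible. Its closure is not the tetrahedral group, which has a character of order $3$. So it is octahedral, icosahedral or $SO(3)$. In each case the spin-$\frac32$ summand of $\pi\otimes\pi\otimes\bar\pi$ is an irreducible $\omega$-representation of dimension $4$. This contradicts Lemma 4.1. ∎

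## 5. Irrational $\theta$: a simple $G$-algebra

From now on $\theta$ is irrational and $G$ is countable and amenable. We first construct a simple $G$-algebra with prescribed $KK^G$-class and trace. In Section 6 a corner of its crossed product will be $Q$, and an equivariant extension will produce $A$.

Let $\Omega=\{0\}\sqcup(G\times\mathbb N)$, with $G$ fixing $0$ and translating the rest. Let $Z=\mathcal Z^{\otimes\Omega}$ with the Bernoulli action. This algebra is simple and has a unique tracial state $\tau_Z$. Equivariantly, $\mathcal Z\otimes Z\cong Z$. We use the following facts.

- A morphism in $KK^G$ is invertible if it is invertible in $KK^H$ for every finite subgroup $H$ [HK, MN].
- For finite $H$, extensions and inductive limits of separable nuclear $H$-algebras give six-term and Milnor sequences in $KK^H$ [MN, §2]. The required completely positive maps are made equivariant by averaging.
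- The inclusion $\mathbb C\to Z$ is a $KK^G$-equivalence. This follows from the first two facts and Izumi's lemma on finite tensor powers [CEKN, §2].

Put $\mathcal K_\Omega=\mathcal K(\ell^2\Omega)$, and let $e_0$ be the projection onto $\mathbb C\delta_0$. Let $O=O_1\sqcup O_2$ be two disjoint open balls in $(0,1)^6$, with trivial action, and put
$$L=C_0(O,\mathcal K_\Omega).$$
The Bott classes $b_i$ of $C_0(O_i)e_0$ give a $KK^G$-equivalence $\mathbb C^2\simeq L$. Identify $K_0(L)$ with $\mathbb Z+\vartheta\mathbb Z$ by $b_1=1$ and $b_2=\vartheta$.

**Proposition 5.1.** *Let $j:M\to L$ be the inclusion of an invariant C\*-subalgebra, and suppose $j_*$ is onto on $K_0$. Then there are a simple separable nuclear $G$-algebra $D=D'\otimes Z$ and a $KK^G$-equivalence $M\simeq D$ with the following properties.*

(a) *Up to scaling, $D$ has a unique nonzero densely defined lower semicontinuous trace $\tau$. Suitably normalized, it satisfies $\tau_*=j_*$ on $K_0$.*

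(b) *$D$ contains a projection of trace $1$. If $C_0(O_1)e_0\subset M$, this projection can be chosen invariant.*

The construction is an inductive limit of mapping tori, in the tradition of Elliott–Thomsen and Jiang–Su.

*Proof.*

**Step 1: a model for the cone of $j$ inside $Z$.** In $M_2^{\otimes\Omega}$, let $c_i$ be the matrix unit $e_{10}$ at the site $i$. The elements $c_ic_{i'}^*$ generate an invariant AF algebra. On the one-particle subspace $\ell^2\Omega$ of $\bigotimes_\Omega(\mathbb C^2,\delta_0)$ they act as matrix units. So this AF algebra maps equivariantly onto $\mathcal K_\Omega$.

The dimension drop algebra $Z_{2,3}\subset\mathcal Z$ maps onto $M_2$. Taking the preimage of the AF algebra in $Z_{2,3}^{\otimes\Omega}$ gives a nuclear invariant subalgebra $R\subset Z$ mapping equivariantly onto $\mathcal K_\Omega$. The projection $e_0$ has an invariant lift, supported at the site $0$. Let
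$$\varpi:C([0,1]^7,R)\to C([0,1]^7,\mathcal K_\Omega)$$
be the induced surjection.

The mapping cone of $j$ is
$$N'=\{f\in C_0((0,1],L):f(1)\in M\}\subset C([0,1]^7,\mathcal K_\Omega).$$
It is of type I. Put
$$N=\{f\in C_0((0,1],\varpi^{-1}(N')):\varpi(f(1))=0\}.$$
Then $N$ is nuclear and maps onto $SN'$ with equivariantly contractible kernel. So $N\to SN'$ is a $KK^G$-equivalence. Since $N\subset C([0,1]^8,R)$, there is a unital equivariant embedding
$$\kappa:C([0,1],N^+)\to Z.$$

Repeat the definition of $N$ with $N_0'=N'\cap C([0,1]^7)e_0$ in place of $N'$, using only invariant preimages. This gives $N_0\subset N^G$ with $K_0(N_0)\cong K_0(SN_0')$. Define
$$x:\ \mathbb Z+\vartheta\mathbb Z\cong K_0(S^2C_0(O)e_0)\to K_0(SN_0')\cong K_0(N_0)\to K_0(N^G).$$
Regard $x$ also as a morphism $\mathbb C^2\to N$ in $KK^G$. Rotating the mapping cone triangle gives an exact triangle
$$SN\to M\xrightarrow{\,j\,}L\xrightarrow{\pm x}N.\tag{4}$$
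Since $j_*$ is onto, the image of $x$ in $K_0(N)$ is zero. If $C_0(O_1)e_0\subset M$, then $N_0'$ contains the cone over $C_0(O_1)e_0$, so $x(1)=0$ already in $K_0(N^G)$.

**Step 2: building blocks.** Let $F$ be the stabilized Effros–Shen algebra, with dimension group $\mathbb Z+\vartheta\mathbb Z$. Write $F=\overline{\bigcup F_k}$, where each $F_k$ is a sum of two matrix algebras and $K_0(F_k)\to K_0(F)$ is bijective. We may assume that $F_1$ contains a projection $e$ of class $1$. Let $\epsilon$ denote the scalar part of a matrix over $N^+$.

Passing to a subsequence, we choose homomorphisms
$$\rho_1^k:F_k\to M_{r_k}((N^G)^+),\qquad\rho_0^k=\epsilon\circ\rho_1^k,$$
with $\rho_0^k$ injective and $\rho^k_{1*}-\rho^k_{0*}=x$, such that:

(i) in each summand of $F_{k+1}$, the inclusion of $F_k$ has $k+1$ diagonal blocks equal to $\rho_0^k$;

(ii) $\rho_1^{k+1}|_{F_k}=\rho_1^k\oplus\rho_0^k\oplus\eta_k$, where $\eta_k$ is a scalar representation having $k$ diagonal blocks equal to $\rho_0^k$.

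These homomorphisms need not be unital. For the induction step, choose $F_{k+1}$ satisfying (i), which is possible because $F$ is simple and stable. Choose any $\rho_1^{k+1}$ with the required $K_0$-map. Add many copies of a faithful scalar representation and of the zero representation. Then its restriction to $F_k$ has the same $K_0$-map as $\rho_1^k\oplus\rho_0^k\oplus\eta_k$ for a suitable $\eta_k$. After further copies are added to both, the two are unitarily equivalent over $(N^G)^+$. Conjugating gives (ii).

Put
$$E_k=\{(a,f)\in F_k\oplus C([0,1],M_{r_k}(N^+)):f(0)=\rho_0^k(a),\ f(1)=\rho_1^k(a)\},$$
and $q_k(a,f)=a$. Since $x$ vanishes in $K_0(N)$, the map $q_{k*}$ is onto on $K_0$. By enlarging $\rho_1^1$ at the start, we can lift $e$ to a projection $p\in E_1$. If $x(1)=0$ in $K_0(N^G)$, we can take $p$ invariant.

Define $\iota_k:E_k\to E_{k+1}$ by
$$\iota_k(a,f)=\big(a,\ t\mapsto f(t)\oplus\epsilon f(1-t)\oplus\eta_k(a)\big).$$
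We deform this map. For $s\in[0,1]$, define $\phi_s:E_k\to F_{k+1}\otimes Z$ by starting with $a\otimes1$ and replacing, in each of the two summands, one block $\rho_0^k(a)\otimes1$ by $(\mathrm{id}\otimes\kappa)(f(s\,\cdot))$. Then $\phi_0(a,f)=a\otimes1$, and $\phi_1$ is injective.

Define $\Psi_k:E_k\to E_{k+1}\otimes Z$ by $\Psi_k(y)=(\phi_1(y),h_y)$, where $h_y$ is the concatenation of:

1. the path $t\mapsto(\rho_0^{k+1}\otimes\mathrm{id})\phi_{1-t}(y)$;
2. the path component of $\iota_k(y)\otimes1$;
3. the path $t\mapsto(\rho_1^{k+1}\otimes\mathrm{id})\phi_t(y)$.

This is an injective equivariant homomorphism, equivariantly homotopic to $\iota_k\otimes1$. Set
$$D_k=E_k\otimes Z^{\otimes(k-1)},\qquad D'=\varinjlim(D_k,\Psi_k\otimes\mathrm{id}),\qquad D=D'\otimes Z.$$

**Step 3: simplicity.** Regard $D_k$ as a subalgebra of the unital algebra
$$\hat D_k=\big(F_k\oplus C([0,1],M_{r_k}(N^+))\big)\otimes Z^{\otimes(k-1)}.$$
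Suppose $y=(a,f)\in D_k$ has $a\ne0$. We claim that its image is full in $D_{k+1}$ and in $\hat D_{k+1}$. It suffices to check this on the $F_{k+1}$-component and at each point of the interval.

Each $\phi_s(y)$ is nonzero in both simple summands of $F_{k+1}\otimes Z^{\otimes k}$, so it is full. This also handles the two outer parts of $h_y$, since $\rho_i^{k+1}(1)$ dominates a nonzero scalar projection. On the middle part, $h_y$ has the block $(\eta_k\otimes\mathrm{id})(a)$. This is a nonzero element of the simple unital subalgebra $M_{r_{k+1}}\otimes Z^{\otimes k}$, so it is full.

Since $\phi_1$ is injective, every nonzero element of $D_k$ is full in $D_{k+2}$. Hence $D'$ and $D$ are simple.

**Step 4: the trace.** Each $pD_kp$ has a tracial state, so $pD'p$ has one. Let $\tau$ be any such state, and let $k\geq 2$.

Decompose $\tau|_{pD_{k+1}p}$ into the part carried by the ideal over $(0,1)$ and the part vanishing on that ideal. This extends it to $p\hat D_{k+1}p$. As $p$ is full, it extends further to a bounded trace on $\hat D_{k+1}$.

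Pull this trace back to $D_k$. In each value of $\Psi_k(a,f)$, the diagonal blocks depending on $f$ are accompanied by at least $k/2$ times as many blocks $\rho_0^k(a)$. So the pullback is $(\lambda_k(a)+\mu_k(f))\otimes\tau_Z^{\otimes(k-1)}$, for bounded traces $\lambda_k$ on $F_k$ and $\mu_k$ on $C([0,1],M_{r_k}(N^+))$ with
$$\mu_k\circ\rho_0^k\le\tfrac2k\lambda_k.$$
Here $\rho_0^k(a)$ is regarded as a constant path.

Put $\lambda_k'=\lambda_k+\mu_k\circ\rho_0^k$. The homomorphisms $(a,f)\mapsto f$ and $(a,f)\mapsto\rho_0^k(a)$ are homotopic. Therefore
$$\tau_*=\lambda'_{k*}\circ q_{k*}\quad\text{on }K_0(E_k).\tag{5}$$
Since the $q_{k*}$ are onto, the $\lambda'_{k*}$ are compatible. They define a positive functional on $K_0(F)=\mathbb Z+\vartheta\mathbb Z$ with $1\mapsto1$, which must be the inclusion into $\mathbb R$. So $\lambda_k'$ does not depend on $\tau$.

On $pD_kp$, the functional $\tau-(\lambda_k'q_k)\otimes\tau_Z^{\otimes(k-1)}$ is a difference of two positive functionals, each of norm $\mu_k(\rho_0^k(e))\le2/k$. Letting $k\to\infty$ proves uniqueness for $D'$, and hence for $D$.

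**Step 5: the $KK^G$-class.** The system $(D_k)$ is isomorphic in $KK^G$ to $(E_k,\iota_k)$. Let $E_k^\circ\subset E_k$ consist of the pairs for which $\epsilon f$ is constant. The extension
$$0\to SM_{r_k}(N)\to E_k^\circ\to F_k\to0\tag{6}$$
is equivariantly semisplit and has class $\pm x$.

By the five lemma, $\iota_k:E_k^\circ\to E_{k+1}^\circ$ is a $KK^G$-equivalence, and $E_k\simeq E_k^\circ\oplus SM_{r_k}$. On the second summand $\iota_k$ is $f\mapsto f(t)\oplus f(1-t)$, which has class zero. The Milnor sequences now show that $E_1^\circ\to D$ is a $KK^G$-equivalence.

Comparing (6) with (4) gives an equivalence $M\simeq E_1^\circ$ under which $j$ corresponds to $q_1$. By (5), $\tau_*=j_*$. ∎

## 6. Irrational $\theta$: the decompositions of $A$

We treat two cases together.

- **(T)** $G$ is perfect. We construct a twisted crossed product.
- **(U)** $G$ is torsion-free and acyclic. We construct an ordinary one.

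### 6.1. The choice of $M$

For an open set $W\subset\mathbb R^6$, Poincaré duality identifies $K_*(C_0(W))$ with the K-homology of $W$ with compact supports. The Bott class of a small ball corresponds to the class of a point.

If $W\subset O$ is open and $\tilde W\to W$ is a principal $G$-bundle, then $C_0(\tilde W)$ embeds equivariantly in $L$. To see this, take a locally finite partition of unity $(\varphi_i^2)_{i\in\mathbb N}$ subordinate to trivializing sets, with equivariant local coordinates $g_i$ taking values in $G$. For $\tilde w$ over $w$, put
$$\xi(\tilde w)=\sum_i\varphi_i(w)\,\delta_{(g_i(\tilde w),i)}.$$
The vectors over a given $w$ are orthonormal. Send $f$ to the function
$$w\mapsto\sum_{\tilde w\mapsto w} f(\tilde w)\,|\xi(\tilde w)\rangle\langle\xi(\tilde w)|.$$
The Bott class of a small ball lying over $O_i$ is sent to $b_i$.

Choose an open set $W_2\subset O_2$ homotopy equivalent to $S^1\vee S^1$. Using the trivial bundle, put
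$$M_2=c_0(G)\otimes C_0(W_2).$$

In case (T), we use a classical acyclic cover of a perfect group (cf. [B]). Choose increasing finite sets $G_k$ exhausting $G$ such that each element of $G_k$ is a product of commutators of elements of $G_{k+1}$. This gives homomorphisms between the free groups on the sets $G_k$, compatible with their maps to $G$ and zero on $H_1$. The mapping telescope of the corresponding wedges of circles is a locally finite acyclic $2$-complex whose fundamental group maps onto $G$.

Embed this complex properly in $O_1\cong\mathbb R^6$, and let $W_1$ be an open regular neighbourhood. Let $\tilde W_1$ be its connected $G$-cover, and put $M_1=C_0(\tilde W_1)$. Then $M_1\rtimes G$ is Morita equivalent to $C_0(W_1)$.

In case (U), put $M_1=C_0(O_1)e_0$. Here $C^*(G)$ satisfies the UCT [Tu], and $K_*(C^*(G))=(\mathbb Z[1],0)$ by the Baum–Connes isomorphism [HK].

In both cases let $M=M_1\oplus M_2\subset L$, and let $b_i'\in K_0(M_i)$ be the Bott class of a small ball. Then:

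- $j_*b_1'=1$ and $j_*b_2'=\vartheta$;
- $b_1'$ is $G$-invariant, in case (T) because $\tilde W_1$ is connected;
- $M\rtimes G$ satisfies the UCT, and
$$K_*(M\rtimes G)=\mathbb Zb_1'\oplus K_*(C_0(W_2))=(\mathbb Zb_1'\oplus\mathbb Zb_2',\ \mathbb Z^2).$$

Let $(D,\alpha)$ be given by Proposition 5.1. In case (U), let $p\in D$ be an invariant projection of trace $1$.

In case (T), replace $D$ by $D\otimes\mathcal K(\ell^2G)\otimes\mathcal K$. This algebra is simple, stable, stably finite and $\mathcal Z$-stable, so it has strict comparison and stable rank one [R]. We can therefore choose a projection $p\in D$ of class $b_1'$.

**Lemma 6.1.** $p(D\rtimes G)p\cong Q$.

*Proof.* Choose a unitary of trace zero in $\mathcal Z$, and let $w_k$ be its copy at the site $(1,k)$ of the tensor factor $Z$. These multipliers are asymptotically central, and $\tau_Z(w_k\alpha_g(w_k)^*)=0$ for $g\ne1$. So each such $\alpha_g$ is outer, and $D\rtimes G$ is simple by Kishimoto's theorem [K].

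Let $\tilde\tau$ be a tracial state on the corner, and let $y$ be an element of the corner of degree $g\ne1$. Conjugating by $pw_kp$ gives
$$\tilde\tau(y)=\lim_k\tilde\tau(z_ky),\qquad z_k=pw_k\alpha_g(w_k)^*p.$$
The $z_k$ tend weakly to zero in $L^2(pDp,\tau)$, so $\tilde\tau(y)=0$. Hence the corner has a unique tracial state.

The corner is unital, separable, simple, nuclear and $\mathcal Z$-stable, and it satisfies the UCT. Its trace identifies $K_0$ with $\mathbb Z+\vartheta\mathbb Z$, and $K_1=\mathbb Z^2$. Algebras with these properties are classified by K-theory, the class of the unit and traces [CGSTW]. So the corner is $A_\vartheta$. ∎

Fix this isomorphism. It gives $K_*(Q)=\mathbb Z[1]\oplus K_*(C_0(W_2))$.

### 6.2. Recognizing $A$

**Lemma 6.2.** *A unital extension of $Q$ by $J$ with the same boundary maps as $A$ is isomorphic to $A$.*

*Proof.* Since $Q$ is simple, both Busby maps are full. The stable algebra $J$ has the corona factorization property, so both extensions are unitally absorbing by the theorems of Elliott–Kucerovsky and Kucerovsky–Ng (see [GR]). Since $K_*(Q)$ is free, the UCT gives them the same class in $\operatorname{Ext}(Q,J)$.

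For the group of strong unital extension classes, Skandalis's sequence
$$KK(Q,J)\to K_0(J)\to\operatorname{Ext}_{us}(Q,J)\to\operatorname{Ext}(Q,J)$$
is exact [GR]. The first map is evaluation at $[1]$. It is onto, because $[1]$ belongs to a basis of $K_0(Q)$. So the extensions have the same strong class. Being absorbing, they are unitarily equivalent. ∎

Write $J=C(\Sigma)\otimes\mathcal K$ with $\Sigma=\mathbb T\sqcup\mathbb T$. Put
$$I=c_0(G)\otimes C(\Sigma),\qquad\mathcal H=\ell^2\otimes I.$$
Then $\mathcal K(\mathcal H)\rtimes G\cong J$.

By the UCT, choose $\zeta\in KK_1(C_0(W_2),C(\Sigma))$ inducing the restrictions of the boundary maps of $A$. Let $\mathrm{pr}_i\in KK^G(D,M_i)$ be the projections, and put
$$z=(\mathrm{id}_{c_0(G)}\otimes \zeta)\circ\mathrm{pr}_2\in KK_1^G(D,I).$$
The boundary maps of $A$ kill $[1]$, so the descent of $z$ induces exactly these maps. It remains to represent $z$ by a suitable extension.

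We will use the following two observations.

- A faithful representation $\pi_0$ of $D$ of infinite multiplicity gives a covariant *regular representation* on $\mathcal H$, namely $d\mapsto(\pi_0(\alpha_g^{-1}(d)))_{g\in G}$.
- An essentially unitary operator on $\mathcal H$ with index zero in $K_0(I)$ is a compact perturbation of a unitary. Indeed, its components are invertible for all but finitely many $g$, and Mingo's theorem [M] applies to the remaining ones. Moreover, every element of $K_0(I)$ is an index.

### 6.3. Case (T)

Before $D$ is stabilized, represent $z$ by an odd cycle whose operator is a symmetry $T$. After tensoring with $\ell^2G$, we may replace $T\otimes1$ by the invariant symmetry $\bigoplus_{g}g(T)$. Their difference is compact after multiplication by any element of the stabilized algebra. This device is due to Thomsen and Meyer; cf. [Th].

Compressing to the $+1$-eigenspace gives an equivariantly semisplit extension
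$$0\to\mathcal K(\mathcal E)\to\tilde D\to D\to0$$
of class $z$. Add a regular representation and a zero representation, each on a copy of $\mathcal H$. Then $\mathcal E\cong\mathcal H$ and $\tilde D\subset\mathcal L(\mathcal E)$.

Since $z$ vanishes on $M_1$, the morphism $M_1\to D$ lifts to $KK^G(M_1,\tilde D)$. The image of $b_1'$ is a $G$-invariant class $\nu\in K_0(\tilde D)$ lying over $[p]$.

*Claim 1. There is a projection $\tilde p\in\tilde D$ lifting $p$, of class $\nu$, with $\tilde p\mathcal E\cong\mathcal H$.*

Let $\psi$ be the Busby map. Both $\psi(p)$ and $1-\psi(p)$ dominate projections equivalent to $1$, so they are full and properly infinite. Both have class zero in $K_0(\mathcal L(\mathcal E)/\mathcal K(\mathcal E))\cong K_1(I)$, because $[p]$ lifts. Hence both are equivalent to $1$.

So a unitary in the corona conjugates the image of a projection $P$, with $P\sim1\sim1-P$, to $\psi(p)$. Multiplying this unitary by one commuting with the image of $P$, we can make its index zero. It then lifts to a unitary. Thus $p$ has a projection lift $\tilde p$ with $\tilde p\sim1\sim1-\tilde p$.

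The difference $\nu-[\tilde p]$ comes from $K_0(I)$. We correct it by adding a compact projection below $1-\tilde p$ and removing one below $\tilde p$. This proves the claim.

*Claim 2. For each $g$, the projections $\tilde p$ and $\alpha_g(\tilde p)$ are equivalent in $\tilde D$.*

By cancellation in $D$, there is $v\in D$ with $v^*v=p$ and $vv^*=\alpha_g(p)$. A lift of $v$ in $\alpha_g(\tilde p)\tilde D\tilde p$ is an essentially unitary operator $\tilde p\mathcal E\to\alpha_g(\tilde p)\mathcal E$. Its index maps to $\nu-g\nu=0$ in $K_0(\tilde D)$, so the index lies in the image of $K_1(D)$.

By stable rank one, every class in $K_1(D)$ is represented by a unitary in $pDp$. Multiplying $v$ by such a unitary, we make the index zero. A compact perturbation of the lift is then an element $v_g\in\tilde D$ with $v_g^*v_g=\tilde p$ and $v_gv_g^*=\alpha_g(\tilde p)$. This proves the claim.

Let $\lambda_g$ be the canonical unitary multipliers of $\tilde D\rtimes G$, and take $v_1=\tilde p$. The elements $u_g=v_g^*\lambda_g\tilde p$ are unitaries of degree $g$ in $\tilde p(\tilde D\rtimes G)\tilde p$. So this algebra is a twisted crossed product of $\tilde p\tilde D\tilde p$ by $G$.

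It is also a unital extension of $p(D\rtimes G)p=Q$ by $\tilde p(\mathcal K(\mathcal E)\rtimes G)\tilde p\cong J$, with boundary maps given by the descent of $z$. By Lemma 6.2 it is isomorphic to $A$.

### 6.4. Case (U)

The invariant projection $p$ defines a class $[p]\in KK^G(\mathbb C,D)$. Since $\tau(p)=1$, the morphism $\mathrm{pr}_1[p]$ is a non-equivariant equivalence. Since $G$ is torsion-free, it is invertible in $KK^G$. In the definition of $z$, replace $\mathrm{pr}_2$ by
$$\mathrm{pr}_2-(\mathrm{pr}_2[p])\,(\mathrm{pr}_1[p])^{-1}\,\mathrm{pr}_1.$$
This does not change $z$ on $M_2$, and now $z\circ[p]=0$. So the descent of $z$ still induces the boundary maps of $A$.

Represent the restriction of $z$ to $pDp$ by a cycle $(\mathcal E,\pi,T)$ with $\pi$ unital. Then $(\mathcal E,T)$ is zero in $KK_1^G(\mathbb C,I)$. Hence, after adding a degenerate cycle, it is operator homotopic to a degenerate cycle [BS, §5].

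The added cycle is a sum of two equivariant Hilbert $I$-modules, on which the operator is $+1$ and $-1$. Every such module is induced from the trivial subgroup, so by Kasparov's stabilization theorem we may enlarge both to $\mathcal H$. They then carry unital regular representations of $pDp$. Absorbing them into $(\mathcal E,\pi,T)$, we may assume that $T$ is operator homotopic, through cycles for $(\mathbb C,I)$, to $2P-1$. Here $P$ is an invariant projection with $P\mathcal E\cong\mathcal H$.

Modulo compact operators, this homotopy is a path of invariant symmetries. So there is an invariant unitary $w\in\mathcal L(\mathcal E)/\mathcal K(\mathcal E)$ with $w^*Tw=2P-1$ in the quotient. The formula
$$\psi(d)=Pw^*\pi(d)wP$$
defines a unital equivariant homomorphism $pDp\to\mathcal L(P\mathcal E)/\mathcal K(P\mathcal E)$. Let $B\subset\mathcal L(P\mathcal E)$ be the preimage of its range. This is a unital $G$-algebra.

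The crossed product $B\rtimes G$ is a unital extension of $pDp\rtimes G=Q$ by $\mathcal K(\mathcal H)\rtimes G\cong J$. Since $w$ is invariant, it conjugates the Busby map of this extension to that of the descent of $(\mathcal E,\pi,T)$. So the boundary maps are those of $A$, and Lemma 6.2 gives $B\rtimes G\cong A$.

### 6.5. Proof of the Theorem

In part 1, necessity follows from Propositions 2.3 and 4.4. Sufficiency follows from Proposition 3.1 and §6.3.

In part 2, any group that occurs is torsion-free by Proposition 2.3. Together with part 1, this excludes rational $\theta$. For irrational $\theta$, §6.4 realizes every countable amenable torsion-free acyclic group. Nontrivial groups of this kind exist: by [CHS], every countable torsion-free amenable group embeds in one. ∎
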